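\documentclass[11pt,leqno]{article}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcounter{claim}
\newenvironment{proof}{\noindent{\sc proof --- }}{\hfill$\Box$\vspace{2ex}}
\newenvironment{claim}{\refstepcounter{claim}\vspace{1ex}\noindent\textit{Claim \arabic{claim}: }\itshape}{\vspace{1ex}}
\newenvironment{proofclaim}{\noindent}{ This proves Claim~\arabic{claim}.\vspace{1ex}}

\newcommand{\ov}{\overline}

\title{A linear bound in the Chen-Chv\'atal conjecture for metric spaces of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen and Chv\'atal conjectured that $n$ points of a metric space determine at least $n$ lines, unless one line contains them all. We prove this up to a constant factor for every set of vertices in a graph of bounded treewidth with arbitrary positive edge lengths, and for every set of vertices in a graph of bounded clique-width. The linear order is best possible already for weighted outerplanar graphs. Both results come from an inequality valid in every finite metric space without a universal line: the number of lines is at least one eighth of the number of disjoint, sufficiently large sets whose distances to the rest of the space have bounded min-plus rank.
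\end{abstract}

\section{Introduction}

Erd\H{o}s \cite{Erdos} observed that $n$ points of the plane, not all on one line, determine at least $n$ lines. The statement makes sense in any metric space $(V,d)$. For distinct points $a,b,c$, write $[abc]$ if $d(a,b)+d(b,c)=d(a,c)$. The \emph{line} generated by two distinct points $u$ and $v$ is
\[
\ov{uv}=\{u,v\}\cup\{p : [puv] \text{ or } [upv] \text{ or } [uvp]\},
\]
and a line is \emph{universal} if it equals $V$. The following conjecture is due to Chen and Chv\'atal \cite{CC}; see \cite{Survey} for its history.

\begin{conjecture}\label{conj}
A metric space with $n\ge 2$ points and no universal line has at least $n$ distinct lines.
\end{conjecture}

For general metric spaces, Aboulker, Chen, Huzhang, Kapadia and Supko \cite{ACHKS} proved a lower bound of $\Omega(\sqrt n)$, which Huang \cite{Huang} improved to $\Omega(n^{2/3})$. Linear bounds are known when the number of distinct distances is bounded \cite{ACHKS} and in the plane with the $L_1$ metric \cite{KP,Kantor}. The conjecture itself has been verified for several classes of graphs with a tree-like structure: chordal graphs \cite{Chordal}, distance-hereditary graphs \cite{AK}, and a common generalization of the two \cite{AMRZ}. These last results concern graphs whose edges all have length one.

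We show that a tree-like structure forces linearly many lines whatever the lengths are. We express this structure in terms of the distances alone. Let $t$ be a positive integer. A set $S\subseteq V$ has \emph{rank at most $t$} if there are real functions $\alpha_1,\dots,\alpha_t$ on $S$ and $\beta_1,\dots,\beta_t$ on $V-S$ such that
\begin{equation}\label{eq:rank}
d(a,y)=\min_{1\le i\le t}\bigl(\alpha_i(a)+\beta_i(y)\bigr)\qquad\text{for all } a\in S,\ y\in V-S .
\end{equation}
This says that the matrix of distances between $S$ and $V-S$ has Barvinok rank at most $t$ (see \cite{DSS}). Consider a rooted tree in which every node has at most two children and whose leaves are the points of $V$. The \emph{cluster} of a node is the set of leaves below it. We say that $(V,d)$ has \emph{width at most $t$} if the tree can be chosen so that every cluster has rank at most $t$. The definition is modelled on that of rank-width \cite{OS}.

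\begin{theorem}\label{main}
A metric space of width at most $t$ with $n\ge 2$ points and no universal line has at least $n/2^{29t^2}$ distinct lines.
\end{theorem}

\begin{corollary}\label{cor}
For every $k$ there is a constant $c_k>0$ with the following property. Let $G$ be a connected graph such that either
\begin{enumerate}[(i)]
\item $G$ has treewidth at most $k$ and arbitrary positive real edge lengths, or
\item $G$ has clique-width at most $k$ and all its edges have length one.
\end{enumerate}
Then every set of $n\ge2$ vertices, with the distances it inherits from $G$, has a universal line or at least $c_kn$ distinct lines.
\end{corollary}

Case (i) includes all weighted outerplanar and series-parallel graphs, and shortest paths need not be unique. We know of no published bound for these spaces better than Huang's. Case (ii) includes distance-hereditary graphs, which have clique-width at most three \cite{GR}.

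The order of magnitude cannot be improved. Take a path on $n-1\ge2$ vertices with edges of length one, and join a new vertex to all of them by edges of length $n$. This outerplanar graph has exactly $n$ lines, none of them universal.

These results fall short of Conjecture~\ref{conj} in two ways: they lose a constant factor, and they do not improve the known bound for spaces of large width. However, the decomposition into a tree is used only to find many disjoint sets of small rank. The heart of the paper is the following statement about all finite metric spaces.

\begin{theorem}\label{local}
If a finite metric space with no universal line contains $N$ pairwise disjoint sets, each of rank at most $t$ and with at least $60^{t^2}$ points, then it has at least $N/8$ distinct lines.
\end{theorem}

We associate a line with each of the $N$ sets. The difficulty is that pairs of points far from each other may generate the same line. We rule this out by finding in each set three or four points that no shortest path between two outside points can separate, and then choosing a longest pair whose line does separate them. The idea of separating consecutive points of a shortest path by lines comes from \cite[Lemma 2.2]{ACHKS}, and the possible positions of two pairs generating one line were classified in \cite{ACHKS,Huang}. We prove everything that we need from these papers.

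\subsection*{Notation and preliminaries}

We write $[p_1p_2\dots p_k]$ if $[p_ip_jp_l]$ holds whenever $i<j<l$. We let
\[
I[x,y]=\{z : d(x,z)+d(z,y)=d(x,y)\},
\]
so that $x,y\in I[x,y]$, and $I[x,y]\subseteq\ov{xy}$ when $x\ne y$. We will use four elementary facts, the first of them often without comment.

\begin{enumerate}[(B1)]
\item\label{b1} If $[abc]$ and $[acd]$, then $[abcd]$.
\item\label{b2} Any two points of $I[x,y]$ are at distance at most $d(x,y)$.
\item\label{b3} If $[azp]$, then $I[a,z]\subseteq\ov{zp}$ and $\ov{ap}-\ov{az}\subseteq I[a,p]$.
\item\label{b4} If $[paz]$, $[azq]$, $[zqp]$, $[qpa]$ and $[auz]$, then $u\notin\ov{pq}$.
\end{enumerate}

Fact (B\ref{b1}) follows from the triangle inequality, and (B\ref{b3}) follows from (B\ref{b1}). For (B\ref{b2}), bound the distance once through $x$ and once through $y$, and add.

Fact (B\ref{b4}) is the observation on ``red'' pairs in \cite[Section 3]{Huang}. To prove it, compute each of $d(p,z)$ and $d(a,q)$ in two ways. This gives $d(a,z)=d(p,q)$ and $d(p,a)=d(z,q)$. Writing $h>0$ for the latter distance, we have $d(p,u)=h+d(a,u)$ and $d(q,u)=h+d(u,z)$. The difference of these two numbers is smaller than $d(p,q)$ in absolute value, and their sum is larger than $d(p,q)$.

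\section{The main result}

We first prove two lemmas. The first extracts many disjoint sets of small rank from a space of small width, by a standard way of cutting a tree into pieces. The second finds the required three or four points in each set.

\begin{lemma}\label{lem:pieces}
Let $n\ge r\ge 2$. A metric space of width at most $t$ on $n$ points contains at least $n/(4r)$ pairwise disjoint sets, each of rank at most $2t$ and with at least $r$ points.
\end{lemma}

\begin{proof}
Fix a tree whose clusters have rank at most $t$. Call a node \emph{heavy} if its cluster has at least $r$ points, and \emph{light} otherwise. Let $h$ be the number of heavy nodes with no heavy child. Their clusters are pairwise disjoint and each has fewer than $2r$ points. There are $h-1$ nodes with two heavy children, so the nodes with exactly one heavy child form at most $2h-1$ maximal downward paths. Every point outside the $h$ clusters above belongs to the cluster of a light child of a node on one of these paths.

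Walk down each path and collect the clusters of the light children into groups, closing a group as soon as it has at least $r$ points. A closed group has fewer than $2r$ points, and fewer than $r$ points are left over on each path. If $g$ groups are closed in total, then
\[
n\le 2rh+2rg+r(2h-1)\le 4r(h+g).
\]

It remains to bound the rank of a group. Each group has the form $C-C'$, where $C'\subseteq C$ are clusters. Its distances to $V-C$ are given by the $t$ terms of (\ref{eq:rank}) for $C$. Its distances to $C'$ are given by the $t$ terms for $C'$, with the roles of $\alpha_i$ and $\beta_i$ exchanged. Giving each of these $2t$ terms a sufficiently large value on the part of the complement where it is undefined shows that $C-C'$ has rank at most $2t$.
\end{proof}

\begin{lemma}\label{lem:pattern}
Let $S$ be a set of rank at most $t$ with at least $60^{t^2}$ points. Then $S$ has a subset $A$ such that
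\begin{enumerate}
\item[{\rm (A1)}] for all $y,z\in V-S$, the set $I[y,z]$ either contains $A$ or is disjoint from $A$,
\end{enumerate}
and one of the following holds:
\begin{enumerate}
\item[{\rm (A2)}] $|A|=3$, and there are no $y\in V-S$ and $a,c\in A$ with $[yac]$;
\item[{\rm (A3)}] $A=\{a_1,a_2,a_3,a_4\}$, where $[a_1a_2a_3a_4]$ and $2d(a_2,a_3)<d(a_1,a_4)$; moreover, whenever $y\in V-S$ and $e,a,c\in A$ satisfy $[eac]$ and $[yac]$, we have $[yea]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take functions as in (\ref{eq:rank}). Replacing $\alpha_i(a)$ by $\min_{b\in S}(\alpha_i(b)+d(a,b))$ preserves (\ref{eq:rank}), by the triangle inequality. So we may assume that $|\alpha_i(a)-\alpha_i(b)|\le d(a,b)$ for all $a,b\in S$. We say that $i$ is \emph{optimal} for $(a,y)$ if it attains the minimum in (\ref{eq:rank}).

For $a\in S$, record the set of pairs $(i,j)$ for which $a$ minimizes $\alpha_i+\alpha_j$ over $S$. There are at most $2^{t^2}$ possible records, so some set $T\subseteq S$ of at least $30^{t^2}$ points has a common record. We check that every subset of $T$ satisfies (A1). Let $y,z\in V-S$ and $a\in T\cap I[y,z]$, and let $i$ and $j$ be optimal for $(a,y)$ and $(a,z)$, respectively. For every $b\in S$,
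\[
\beta_i(y)+\alpha_i(b)+\alpha_j(b)+\beta_j(z)\ \ge\ d(y,b)+d(b,z)\ \ge\ d(y,z),
\]
and equality holds throughout for $b=a$. Thus $a$ minimizes $\alpha_i+\alpha_j$, and so does every $b\in T$. Hence equality holds throughout for every $b\in T$, that is, $T\subseteq I[y,z]$.

For distinct $a,b\in S$, write $a\prec_i b$ if $\alpha_i(b)-\alpha_i(a)=d(a,b)$. This is a strict partial order, and $a\prec_i b\prec_i c$ implies $[abc]$. Suppose that $y\in V-S$ and that $i$ is optimal for $(a,y)$. Applying (\ref{eq:rank}) to $(c,y)$ and to $(e,y)$, for $c,e\in S$, we get
\begin{equation}\label{eq:tight}
[yac]\ \Rightarrow\ a\prec_i c, \qquad\text{and}\qquad e\prec_i a\ \Rightarrow\ [yea].
\end{equation}

Put $L=2\cdot5^t$, and suppose first that none of the orders $\prec_i$ has a chain of $L$ points in $T$. Label each point of $T$ by its heights in the $t$ orders on $T$. There are at most $L^t$ labels and $|T|\ge 30^{t^2}\ge 3L^t$, so three points have the same label. They are pairwise incomparable in every order, and so they satisfy (A2) by (\ref{eq:tight}).

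Now suppose that one of the orders has a chain $c_1,\dots,c_L$ in $T$; then $[c_1\dots c_L]$. A \emph{segment} is a sequence of at least two consecutive terms of this chain. Call an index $j$ \emph{tight} on a segment if the two ends of the segment are comparable in $\prec_j$. Since $|\alpha_j(a)-\alpha_j(b)|\le d(a,b)$, the whole segment is then an increasing or a decreasing sequence in $\prec_j$. In particular, $j$ is tight on all its subsegments.

Start with the segment $J=(c_1,\dots,c_L)$, and split it into five consecutive parts of equal size. If some part has more tight indices than $J$, replace $J$ by that part and repeat. At least one index is tight at the start, so this stops after at most $t-1$ replacements, and the final five parts have at least two terms each. Let $b_1,\dots,b_5$ be their first terms. If $b_k$ and $b_l$ are comparable in $\prec_j$, where $k<l$, then $j$ is tight on the $k$th part and hence on $J$. So for every $j$, the sequence $b_1,\dots,b_5$ is increasing, decreasing, or an antichain in $\prec_j$.

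Let $a_1=b_1$ and $a_4=b_5$, and let $(a_2,a_3)$ be the closer of the two pairs $(b_2,b_3)$ and $(b_3,b_4)$. Then $2d(a_2,a_3)\le d(b_2,b_4)<d(a_1,a_4)$. Finally, suppose that $[eac]$ and $[yac]$ as in (A3), and let $i$ be optimal for $(a,y)$. By (\ref{eq:tight}) we have $a\prec_i c$. Hence $e\prec_i a$, and (\ref{eq:tight}) gives $[yea]$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{local}:}

\vspace{2ex}

Let $m$ be the number of lines, and call the $N$ given sets \emph{pieces}. In each piece $S$, fix a set $A$ as in Lemma~\ref{lem:pattern}. If $A$ satisfies (A2), we say that $S$ is of the \emph{first kind}. Otherwise $A$ satisfies (A3), and we define a \emph{cutting pair} of $S$ to be a pair $(a,z)$ such that
\[
a\in\{a_2,a_3\},\qquad z\in V-S,\qquad A\not\subseteq\ov{az}.
\]
Such a piece is of the \emph{second kind} if it has no cutting pair, and of the \emph{third kind} if it has one. Note that (A3) is unchanged when the order of $a_1,\dots,a_4$ is reversed.

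\begin{claim}\label{cl:first}
There are at most $m$ pieces of the first kind.
\end{claim}

\begin{proofclaim}
With each such piece, associate the line generated by a closest pair of points of its set $A$. Suppose that two pieces, with sets $A$ and $A'$ and closest pairs $\{a,c\}$ and $\{a',c'\}$, give the same line. By (A2), the points $a'$ and $c'$ of $\ov{ac}$ lie in $I[a,c]$. Likewise $a$ and $c$ lie in $I[a',c']$, and so $A\subseteq I[a',c']$ by (A1). Using (B\ref{b2}) twice, we see that any two points of $A$ are at distance at most $d(a',c')\le d(a,c)$. Hence the three distances in $A$ are equal, and the third point of $A$ is not on $\ov{ac}$. But it lies in $I[a',c']\subseteq\ov{a'c'}$, a contradiction.
\end{proofclaim}

\begin{claim}\label{cl:second}
There are at most $m$ pieces of the second kind.
\end{claim}

\begin{proofclaim}
Let $S$ be such a piece. We first show that every $y\in V-S$ satisfies
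\begin{equation}\label{eq:mono}
[ya_1a_2a_3a_4]\qquad\text{or}\qquad[ya_4a_3a_2a_1].
\end{equation}
Since there is no cutting pair, both $\ov{a_2y}$ and $\ov{a_3y}$ contain $A$. If $[a_2ya_3]$, then $[ya_3a_4]$, and (A3) gives $[ya_2a_3]$, a contradiction. So by symmetry we may assume $[ya_2a_3]$, and then (A3) gives $[ya_1a_2]$. Now consider $a_4\in\ov{a_2y}$. The relation $[ya_4a_2]$ would imply $[ya_3a_2]$, and the relation $[a_2ya_4]$ would imply $[ya_2a_1]$. Both are impossible, so $[ya_2a_4]$, and (\ref{eq:mono}) follows.

As there is no universal line, there is a point $w\notin\ov{a_2a_3}$. By (\ref{eq:mono}), we have $w\in S$. The line $\ov{wa_2}$ contains $a_2$ but not $a_3$. We show that it is not generated by two points outside $S$. Since the pieces are disjoint, it follows that different pieces of the second kind give different lines.

Let $y,z\in V-S$ be distinct, with $a_2\in\ov{yz}$. If $a_2\in I[y,z]$, then $a_3\in I[y,z]$ by (A1). Otherwise $|f(2)|=d(y,z)$, where $f(k)=d(y,a_k)-d(z,a_k)$. By (\ref{eq:mono}), the function $f$ is constant or strictly monotone on $\{1,2,3,4\}$. Since $|f|\le d(y,z)$ everywhere, it must be constant. In both cases $a_3\in\ov{yz}$, so $\ov{yz}\ne\ov{wa_2}$.
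\end{proofclaim}

We turn to the pieces of the third kind. Call a pair $(a,z)$ \emph{proper} if some point $u$ satisfies $[auz]$. For each piece of the third kind we choose one cutting pair, its \emph{marker}. If the piece has a proper cutting pair, the marker is a proper cutting pair $(a,z)$ with $d(a,z)$ maximum. Otherwise it is any cutting pair.

\begin{claim}\label{cl:extend}
Let $(a,z)$ be the marker of $S$. If $p\in V-S$ and $[azp]$, then $(a,z)$ is proper and $d(a,z)>d(a,p)/2$.
\end{claim}

\begin{proofclaim}
The pair $(a,p)$ is proper and $d(a,p)>d(a,z)$, so by the choice of the marker it is not a cutting pair. Thus $A\subseteq\ov{ap}$. Choose $e\in A-\ov{az}$. By (B\ref{b3}), we have $[aep]$.

We show that $A\subseteq I[a,p]$. Suppose that some $c\in A$ satisfies $[pac]$; then $c\neq e$. If $[eac]$, then since $[zac]$, property (A3) gives $[zea]$, contrary to the choice of $e$. If $[aec]$, then $[pae]$, which contradicts $[aep]$. If $[ace]$, then $[acp]$, which contradicts $[pac]$. So no $c\in A$ satisfies $[pac]$. Next suppose that some $c\in A$ satisfies $[apc]$. Since $a\in\{a_2,a_3\}$, there is $c'\in A$ with $[c'ac]$. Then $[pac']$, which we have just excluded. Hence $A\subseteq I[a,p]$.

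By symmetry, assume that $a=a_2$. Put $\Delta=d(a,p)$, $x=d(a_1,a_2)$ and $g=d(a_2,a_3)$. By (B\ref{b2}) we have $d(a_1,a_4)\le\Delta$, and therefore $x+g<\Delta$ and $2g<\Delta$. The three distances
\[
d(a_1,p)=\Delta-x,\qquad d(a_3,p)=\Delta-g,\qquad d(a_1,a_3)=x+g
\]
satisfy all three triangle inequalities strictly, so $a_1\notin\ov{a_3p}$. Moreover, $[aa_3a_4]$ and $[aa_4p]$ give $[a_3a_4p]$. Thus $(a_3,p)$ is a proper cutting pair. By the choice of the marker, $(a,z)$ is proper and $d(a,z)\ge\Delta-g>\Delta/2$.
\end{proofclaim}

Form a directed graph on the pieces of the third kind, with an arc from $S$ to $S'$ if the second point of the marker of $S$ lies in $S'$. Every out-degree is at most one. So every nonempty subgraph of the underlying graph has a vertex of degree at most two, and this graph is $3$-colourable. Let $\mathcal F$ be a largest colour class. It contains at least a third of the pieces of the third kind, and the marker of a piece in $\mathcal F$ has no point in any other piece in $\mathcal F$.

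\begin{claim}\label{cl:two}
Let $(a,z)$ and $(b,s)$ be the markers of distinct pieces $S,S'\in\mathcal F$. If $\ov{az}=\ov{bs}$, then $[aszb]$.
\end{claim}

\begin{proofclaim}
Write $M=\ov{az}=\ov{bs}$, and let $A$ be the set fixed in $S$. We have $z,b,s\notin S$ and $s,a,z\notin S'$. Since $I[b,s]\subseteq M$ and $A\not\subseteq M$, property (A1) shows that $a\notin I[b,s]$. Symmetrically, $b\notin I[a,z]$. Therefore one of $[azb]$ and $[zab]$ holds, and one of $[bsa]$ and $[sba]$ holds.

We first show that
\begin{equation}\label{eq:imp}
[zab]\ \Rightarrow\ [zsb],\qquad\text{and}\qquad [sba]\ \Rightarrow\ [sza].
\end{equation}
By symmetry it is enough to prove the first implication. If $[zab]$, then $A\subseteq I[z,b]$ by (A1). Consider the position of $z$ on $\ov{bs}$. If $z\in I[b,s]$, then $a\in I[z,b]\subseteq I[b,s]$, a contradiction. If $[zbs]$, then $A\subseteq I[z,b]\subseteq M$ by (B\ref{b3}), again a contradiction. So $[zsb]$.

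Now suppose that $[zab]$ holds, and hence also $[zsb]$. If $[bsa]$, then $[saz]$, so (A1) and (B\ref{b3}) give $A\subseteq I[z,s]\subseteq M$, a contradiction. Thus $[sba]$, and $[azs]$ follows by (\ref{eq:imp}). By Claim~\ref{cl:extend} with $p=s$, there is a point $u$ with $[auz]$. We have $[baz]$, $[azs]$, $[zsb]$ and $[sba]$, so (B\ref{b4}) gives $u\notin\ov{bs}$, although $u\in\ov{az}$. This contradiction shows that $[azb]$ holds. Symmetrically, $[bsa]$ holds.

By Claim~\ref{cl:extend}, both markers are proper, and both $d(a,z)$ and $d(b,s)$ exceed $d(a,b)/2$. Hence $d(a,s)<d(a,z)$ and $d(b,z)<d(b,s)$. Since $s\in\ov{az}$, we have $[asz]$ or $[saz]$. Since $z\in\ov{bs}$, we have $[bzs]$ or $[zbs]$.

Suppose that $[saz]$. Then $[bzs]$ is impossible, because together with $[bsa]$ it gives $[zsa]$. So we have $[saz]$, $[azb]$, $[zbs]$ and $[bsa]$. By (B\ref{b4}), a point $u$ with $[auz]$ is not on $\ov{bs}$, a contradiction. Hence $[asz]$, and with $[azb]$ this gives $[aszb]$.
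\end{proofclaim}

\begin{claim}\label{cl:three}
No line is generated by the markers of three distinct pieces in $\mathcal F$.
\end{claim}

\begin{proofclaim}
Suppose that three such markers $(x_1,z_1)$, $(x_2,z_2)$ and $(x_3,z_3)$ generate the same line, and put $\ell_k=d(x_k,z_k)$. By Claim~\ref{cl:two}, we have $[x_kz_lz_kx_l]$ whenever $k\ne l$. In particular, $z_1,z_2,z_3$ are distinct, and
\[
d(x_l,z_k)=\ell_l-d(z_k,z_l),\qquad d(x_k,x_l)=\ell_k+\ell_l-d(z_k,z_l).
\]
Number the markers so that $d(z_2,z_3)$ is the smallest of the three distances $d(z_k,z_l)$. The inequality $d(x_2,x_3)\le d(x_2,z_1)+d(z_1,x_3)$ becomes
\[
d(z_2,z_3)\ge d(z_1,z_2)+d(z_1,z_3),
\]
a contradiction.
\end{proofclaim}

By Claim~\ref{cl:three} we have $|\mathcal F|\le 2m$, so there are at most $6m$ pieces of the third kind. Together with Claims~\ref{cl:first} and~\ref{cl:second}, this gives $N\le 8m$. \hfill$\Box$

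\vspace{2ex}

\noindent\textit{Proof of Theorem~\ref{main}:}

\vspace{2ex}

Put $r=60^{4t^2}$, so that $r\le 2^{24t^2}$. If $n<r$, one line is enough. Otherwise, Lemma~\ref{lem:pieces} gives at least $n/(4r)$ disjoint sets of rank at most $2t$, each with at least $r$ points. By Theorem~\ref{local}, applied with $2t$ in place of $t$, there are at least $n/(32r)\ge n/2^{29t^2}$ lines. \hfill$\Box$

\vspace{2ex}

\noindent\textit{Proof of Corollary~\ref{cor}:}

\vspace{2ex}

A subspace of a space of width at most $t$ also has width at most $t$: restrict the tree and the functions in (\ref{eq:rank}). So by Theorem~\ref{main}, it is enough to show that the space induced by $G$ on $V(G)$ has width at most $k+1$.

In case (i), take a rooted tree decomposition of $G$ with bags of size at most $k+1$. For each vertex $x$, attach a new leaf with bag $\{x\}$ to a node whose bag contains $x$, and identify this leaf with $x$. By duplicating bags, arrange that every node has at most two children. Then discard the nodes that have no new leaf below them. If a node has bag $B$ and cluster $S$, then every path of $G$ from $S$ to $V(G)-S$ meets $B$. Hence
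\[
d(a,y)=\min_{v\in B}\bigl(d(a,v)+d(v,y)\bigr)\qquad\text{for all } a\in S,\ y\notin S,
\]
and $S$ has rank at most $k+1$.

In case (ii), the disjoint unions in a $k$-expression for $G$ (see \cite{CO}) form a binary tree with leaf set $V(G)$. Each cluster $S$ is partitioned into at most $k$ label classes $S_i$, and all vertices of $S_i$ have the same set $N_i$ of neighbours outside $S$. A path from $S$ to $V(G)-S$ uses an edge between $S_i$ and $N_i$ for some $i$, and all such edges are present. Hence
\[
d(a,y)=\min_i\bigl(d(a,S_i)+1+d(N_i,y)\bigr)\qquad\text{for all } a\in S,\ y\notin S,
\]
where $i$ ranges over the classes with $S_i$ and $N_i$ nonempty. So $S$ has rank at most $k$. \hfill$\Box$

\vspace{2ex}

Theorem~\ref{main} gives $n^{1-o(1)}$ lines as long as the width is $o(\sqrt{\log n})$. The exponential dependence on the width comes only from Lemma~\ref{lem:pattern}; the rest of the argument loses an absolute constant. The method does not reach weighted grids, where shortest paths between outside points may separate any two points of a piece, so that no set satisfies (A1). The following weak form of Conjecture~\ref{conj} therefore seems a natural next step.

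\begin{conjecture}
Every set of $n\ge2$ vertices in a connected planar graph with positive edge lengths has a universal line or $\Omega(n)$ distinct lines.
\end{conjecture}

\end{document}
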